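\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint,cite}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\vp{\varphi}
\def\n{\boldsymbol{n}}
\def\uu{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\jj{\boldsymbol{j}}
\def\ff{\boldsymbol{f}}
\def\Hs{\mathbf{H}_\sigma}
\def\RR{\mathcal{R}}
\def\DD{\mathcal{D}}
\def\TT{\mathcal{T}}
\def\NN{\mathcal{N}}
\def\d{\,{\rm d}}
\def\ddt{\frac{{\rm d}}{{\rm d}t}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Partial regularity for the Hele-Shaw-Cahn-Hilliard system]
{Partial regularity and uniqueness for a\\ diffuse interface model of Hele-Shaw flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

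\begin{abstract}
We consider the Hele-Shaw-Cahn-Hilliard system with logarithmic potential and unmatched viscosities in a smooth bounded domain, for arbitrary finite-energy data and arbitrary positive viscosities. In dimension three we prove a theorem of Caffarelli-Kohn-Nirenberg type, up to the boundary and for every weak solution: the concentration is locally H\"older continuous outside a closed space-time set of parabolic Hausdorff dimension strictly less than one. The solution is strong away from the projection of this set on the time axis, which is bounded and has dimension strictly less than $1/4$. We also prove weak-strong uniqueness, and we show that a strong solution can only break down by losing its modulus of continuity. In dimension two we prove that weak solutions are unique. The last three results answer questions raised by {\it Giorgini (J. Math. Fluid Mech. \textbf{22} (2020))}.
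\end{abstract}

\maketitle

\section{Introduction}

The Hele-Shaw-Cahn-Hilliard (HSCH) system describes two incompressible fluids, separated by a diffuse interface, that move in a Hele-Shaw cell or in a porous medium \cite{LLG,DGL}. Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain with outer normal $\n$. The velocity $\uu$, the pressure $p$ and the concentration difference $\vp$ solve
\begin{equation}\label{HSCH}
\begin{cases}
\nu(\vp)\uu+\nabla p=\mu\nabla\vp,\\
\operatorname{div}\uu=0,\\
\partial_t\vp+\uu\cdot\nabla\vp=\Delta\mu,\\
\mu=-\Delta\vp+\Psi'(\vp),
\end{cases}
\quad\text{in }\Omega\times(0,\infty),
\end{equation}
together with
\begin{equation}\label{BC}
\uu\cdot\n=\partial_{\n}\mu=\partial_{\n}\vp=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad \vp(\cdot,0)=\vp_0\ \text{ in }\Omega .
\end{equation}
The viscosity $\nu$ is a positive function on $[-1,1]$ with minimum $\nu_*$, and $\Psi$ is the logarithmic potential
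\begin{equation}\label{LOG}
\Psi(s)=F(s)-\frac{\theta_0}{2}s^2,\qquad F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].
\end{equation}
The free energy $E(\vp)=\int_\Omega\frac12|\nabla\vp|^2+\Psi(\vp)\d x$ obeys
\begin{equation}\label{EI}
E(\vp(t))+\int_0^tD(\tau)\d\tau=E(\vp_0),\qquad D=\int_\Omega|\nabla\mu|^2+\nu(\vp)|\uu|^2\d x .
\end{equation}
This identity produces global weak solutions. We study how regular they are and when they are unique, without restrictions on the size of $\vp_0$ or of $\nu$.

\subsection{Physical Background}
Darcy's law arises in dimension two by averaging a slow viscous flow across the gap between two plates. In dimension three it is the law of filtration through a porous medium. Its coupling with the Cahn-Hilliard equation was proposed in \cite{LLG} in order to follow interfaces through pinchoff and reconnection, where sharp interface models become singular. It is therefore natural to ask to what extent the diffuse model is itself free of singularities.

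A constant mobility $M$ in front of $\Delta\mu$ can be removed by a change of time scale, which replaces $\nu$ by $M\nu$. Nearly immiscible fluids have small mobility. Hence a theory for \eqref{HSCH} should cover arbitrarily small $\nu_*$, that is, arbitrarily strong coupling.

Apart from the potential, \eqref{HSCH} is invariant under $\vp\mapsto\vp(\ell x,\ell^4t)$. The energy is critical for $d=2$. For $d=3$ it is supercritical by one power of length, as it is for the Navier-Stokes equations. The bound $|\vp|\le1$ is scale invariant, but it gives no smallness when $\nu_*$ is small.

\subsection{Summary of Previous Results}
For polynomial potentials, strong solutions were constructed in \cite{WZ,LTZ}, globally in time for $d=2$ and locally for $d=3$. Blow-up criteria in stronger norms are given in \cite{WZ}. For the potential \eqref{LOG} and constant viscosity, Giorgini, Grasselli and Wu \cite{GGW} obtained global weak solutions, their uniqueness and regularity for $d=2$, and global strong solutions near energy minimizers for $d=3$.

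Our starting point is the work of Giorgini \cite{G} on unmatched viscosities. He proved that strong solutions exist globally for $d=2$, and locally or for small data for $d=3$. He also showed that two planar weak solutions coincide if one of them lies in $L^\infty(0,T;W^{1,r}(\Omega))$ with $r>2$. The open problems listed in \cite[Section 7]{G} include unconditional uniqueness for $d=2$ (see also \cite{ACGW}), as well as weak-strong uniqueness and blow-up criteria for $d=3$.

Large-data regularity in dimension three is known for modified systems, with a nonlocal free energy \cite{DPGG,CFG} or with a Forchheimer drag \cite{GOW}. The last paper records the question as open for \eqref{HSCH}. For the planar Cahn-Hilliard equation with variable mobility and no flow, uniqueness of weak solutions was proved in \cite{CGGG}.

For the Navier-Stokes equations, singular times were first studied by Leray \cite{L} and space-time singularities by Scheffer \cite{Sch}. Caffarelli, Kohn and Nirenberg \cite{CKN} proved that the singular set of a suitable weak solution has zero one-dimensional parabolic measure. O\.za\'nski and Robinson \cite{OR} obtained an analogue, with H\"older continuity on the regular set, for a fourth order surface growth equation in one space variable. We know of no such theorem for \eqref{HSCH}.

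\subsection{Main Results}
We prove the following statements for all weak solutions of \eqref{HSCH}-\eqref{BC}.
\begin{itemize}
\item Partial regularity in dimension three: $\vp$ is locally H\"older continuous in $\overline\Omega\times(0,\infty)$ outside a closed set $\Sigma$ of parabolic Hausdorff dimension at most $(1-3\nu_*)_+<1$, and the solution is strong on every compact interval of positive times during which $\Sigma$ is not met (Theorem \ref{PR});
\item Weak-strong uniqueness, eventual regularity and a blow-up criterion involving only the continuity of $\vp$, in dimension three (Theorem \ref{TIMES});
\item Uniqueness in dimension two (Theorem \ref{UNIQ}).
\end{itemize}
The first is the main result. In contrast with \cite{CKN}, no suitability assumption is needed, and the dimension is strictly below the value $1$ dictated by the scaling of the energy. We do not decide whether $\Sigma$ is empty for every viscosity.

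The higher order estimates of \cite{G} differentiate the system in time, and so concern only solutions built by approximation. We use instead the convexity of $F$ to compare an arbitrary weak solution with its own state at an earlier time. It follows that the average of $D$ over a short interval is at most a fixed multiple of its value at the left endpoint. This is the one-sided $A_1$ condition of Sawyer \cite{Saw}, and it gives $D\in L^q_{\rm loc}$ for some $q>1$. Using higher integrability to lower the dimension of a singular set is classical for parabolic systems \cite{GS}.

The main difficulty is localization in space. Near a pure phase $\mu$ behaves like a second pressure: it can react almost instantly to distant events and has no evident regularity in time. Unlike the pressure, it cannot be normalized by subtracting a function of time. A chemical potential that is merely square integrable in time is exactly critical, so the usual excess decay argument gains nothing. We control the mean of $\mu$ with superharmonic weights $|x-x_0|^{\alpha-1}$, $0<\alpha<1$. Such a weight loses the power $\alpha$ when the radius shrinks. We show that it gains every power below $4\alpha/(2-\alpha)$ when the time window shrinks accordingly. Since the gain exceeds the loss, a finite induction on $\alpha$ turns an arbitrarily small gain of time integrability into decay at all scales.

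\medskip
\textbf{Plan of the paper.} Section \ref{S2} contains notation and elliptic estimates. Section \ref{S3} gives the energy inequalities satisfied by weak solutions. Uniqueness is treated in Section \ref{S4}, singular times in Section \ref{S5} and partial regularity in Section \ref{S6}. Section \ref{S7} contains final comments, and Appendix \ref{App} a real-variable lemma.

\section{Mathematical Setting}\label{S2}

\subsection{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, $\overline f$ for the mean over $\Omega$, and $\fint$ for averages. Let $V=H^1(\Omega)$, with duality pairing $\langle\cdot,\cdot\rangle$. For $f\in V'$ with zero mean, $A^{-1}f$ is the zero-mean solution of the Neumann problem for $-\Delta$, and $\|f\|_*=\|\nabla A^{-1}f\|$. The space $\Hs$ consists of the divergence-free $L^2$ fields with zero normal trace. If $\vv\in\Hs$ and $\operatorname{curl}\vv\in L^2$, then $\vv\in H^1$ and (see \cite[Chapter I]{GR})
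\begin{equation}\label{curl}
\|\vv\|_V\le C(\|\operatorname{curl}\vv\|+\|\vv\|).
\end{equation}

For $x\in\overline\Omega$ let $\Omega_r(x)=\Omega\cap B_r(x)$. We fix $r_0\le1$ so small that, for $r\le r_0$, each $\Omega_r(x)$ is star-shaped with respect to a ball of radius comparable to $r$. The scaled Poincar\'e and Sobolev inequalities then hold on these sets with uniform constants. We also require that $\Omega$ satisfy the interior and exterior ball conditions with radius $r_0$.

On $\overline\Omega\times\mathbb R$ we use the metric $\dist((x,t),(x',t'))=\max\{|x-x'|,|t-t'|^{1/4}\}$. We denote by $Q_r(z)$ its open balls and by $\mathcal P^\lambda$ its $\lambda$-dimensional Hausdorff measure.

\subsection{Interpolation inequalities}
We shall use
\begin{equation}\label{interp}
\|f\|_{L^4}\le C\|f\|^{1-\frac d4}\|f\|_V^{\frac d4},\qquad \|f\|^2\le\|f\|_*\|\nabla f\|,\qquad\|\nabla A^{-1}f\|_V\le C\|f\|,
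\end{equation}
the last two for $\overline f=0$. Comparing $f(x)$ with its mean against a bump function on $\Omega_r(x)$, we also get
\begin{equation}\label{interpinf}
\|f\|_{L^\infty}\le Cr\|\nabla f\|_{L^\infty}+Cr^{-1-\frac d2}\|f\|_*,\qquad\overline f=0,\quad r\le r_0 .
\end{equation}

\subsection{Darcy's operator}
Let $a:\Omega\to[-1,1]$ be measurable. For a field $\ff\in L^2$ we define $\RR_a\ff\in\Hs$ by $(\nu(a)\RR_a\ff,\vv)=(\ff,\vv)$ for all $\vv\in\Hs$. The form
$$
B_a(f,g)=(\nabla f,\nabla g)+\big(\RR_a(a\nabla f),a\nabla g\big),\qquad f,g\in V,
$$
is symmetric, and $B_a(f,f)=\|\nabla f\|^2+\max_{\vv\in\Hs}\{2(a\nabla f,\vv)-(\nu(a)\vv,\vv)\}$. The maximizer has norm at most $\|\nabla f\|/\nu_*$. Using it as a competitor for a second function $\tilde a$, we obtain, for Lipschitz $\nu$,
\begin{equation}\label{B}
\|\nabla f\|^2\le B_a(f,f)\le K\|\nabla f\|^2,\qquad B_a(f,f)\le\big(1+C\|a-\tilde a\|_{L^\infty}\big)B_{\tilde a}(f,f),
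\end{equation}
where $K=1+1/\nu_*$.

\subsection{Neumann's problem with logarithmic potential}
We recall from \cite[Theorem 2.2]{G} that for $m\in L^2(\Omega)$ the problem
\begin{equation}\label{ELL}
-\Delta f+F'(f)=m\ \text{ in }\Omega,\qquad\partial_{\n}f=0\ \text{ on }\partial\Omega,
\end{equation}
has a unique solution $f\in H^2(\Omega)$ with $F'(f)\in L^2(\Omega)$. The map $m\mapsto f$ is continuous from $L^2(\Omega)$ to $V$, and $\|F'(f)\|_{L^\infty}\le\|m\|_{L^\infty}$. We denote by $\DD$ the set of solutions corresponding to $m\in V$. The next estimates do not involve the mean of $m$.

\begin{lemma}\label{ELLlem}
Let $f\in\DD$ solve \eqref{ELL}, let $x\in\overline\Omega$ and $r\le r_0$, and write $\Omega_r=\Omega_r(x)$. Then
\begin{align}
\|\nabla^2f\|^2_{L^2(\Omega_{r/2})}&\le C\|\nabla f\|_{L^2(\Omega_r)}\big(\|\nabla m\|_{L^2(\Omega_r)}+r^{-2}\|\nabla f\|_{L^2(\Omega_r)}\big),\label{E1}\\
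\|\nabla f\|_{L^\infty(\Omega_{r/2})}&\le Cr^{-\frac d2}\|\nabla f\|_{L^2(\Omega_r)}+Cr^{2-\frac d2}\|\nabla m\|_{L^2(\Omega_r)},\label{E2}\\
\|\nabla f\|_{L^\infty(\Omega_{r/4})}&\le Cr^{-1}+Cr^{2-\frac d2}\|\nabla m\|_{L^2(\Omega_r)}.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
By approximation of $m$ in $V$ and lower semicontinuity we may take $m$ smooth. Then $\|f\|_{L^\infty}<1$, and $f$ is smooth on $\overline\Omega$. Set $v=|\nabla f|$. We have
\begin{equation}\label{diffell}
-\Delta\nabla f+F''(f)\nabla f=\nabla m\ \text{ in }\Omega,\qquad|\partial_{\n}v^2|\le Cv^2\ \text{ on }\partial\Omega,
\end{equation}
where the boundary inequality comes from tangential differentiation of $\partial_{\n}f=0$. Let $\zeta$ be a standard cutoff for $B_{r/2}\subset B_r$. We test \eqref{diffell} with $\zeta^4\nabla f$, drop the term containing $F''\ge0$, and bound the boundary integral by $C\|\zeta^4v^2\|_{W^{1,1}(\Omega)}$. Young's inequality gives
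$$
\|\zeta^2\nabla^2f\|^2\le Cr^{-2}\|\zeta v\|^2+C\|\zeta v\|\,\|\nabla m\|_{L^2(\Omega_r)},
$$
which proves \eqref{E1}. Since $|f|\le1$, it also yields
\begin{align*}
\|\zeta v\|^2=-\big(f,\operatorname{div}(\zeta^2\nabla f)\big)&\le Cr^{\frac d2}\big(\|\zeta^2\nabla^2f\|+r^{-1}\|\zeta v\|\big)\\
&\le Cr^{\frac d2-1}\big(\|\zeta v\|+r^2\|\nabla m\|_{L^2(\Omega_r)}\big),
\end{align*}
whence
\begin{equation}\label{L2grad}
\|v\|_{L^2(\Omega_{r/2})}\le Cr^{\frac d2-1}+Cr^2\|\nabla m\|_{L^2(\Omega_r)}.
\end{equation}
By \eqref{diffell} and Kato's inequality, $v_\eps=(v^2+\eps^2)^{1/2}$ satisfies $-\Delta v_\eps\le|\nabla m|$ in $\Omega$ and $\partial_{\n}v_\eps\le Cv_\eps$ on $\partial\Omega$. As $2>d/2$, the De Giorgi-Moser local bound for subsolutions of conormal problems (see \cite[Chapter 5]{Lie}) gives \eqref{E2} in the limit $\eps\to0$. Finally, \eqref{E3} follows from \eqref{E2} on $\Omega_{r/2}$ and \eqref{L2grad}.
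\end{proof}

\noindent\textbf{Notation.} Unless stated otherwise, $C$ depends only on $\Omega$, $\nu$, $\Psi$ and the exponents in the statement being proved. We write $a\simeq b$ if $a/C\le b\le Ca$.

\section{Assumptions and Energy Inequalities for Weak Solutions}\label{S3}

The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $\nu\in\mathcal C^2([-1,1])$ and $\nu_*=\min\nu>0$.
\item[(A2)] $\Psi$ is given by \eqref{LOG} with $0<\theta<\theta_0$.
\item[(A3)] $\vp_0\in V$, $\|\vp_0\|_{L^\infty}\le1$ and $|\overline{\vp_0}|<1$.
\end{itemize}
A \emph{weak solution} on $[0,T]$ is a triple $(\uu,p,\vp)$ with
\begin{gather*}
\uu\in L^2(0,T;\Hs),\qquad p\in L^1(0,T;V),\qquad\mu=-\Delta\vp+\Psi'(\vp)\in L^2(0,T;V),\\
\vp\in\mathcal C([0,T];V)\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;V'),\qquad|\vp|<1\text{ a.e.},
\end{gather*}
such that $\vp(0)=\vp_0$, the relations $\partial_{\n}\vp=0$ and $\nu(\vp)\uu+\nabla p=\mu\nabla\vp$ hold almost everywhere, and
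\begin{equation}\label{weak}
\langle\partial_t\vp,v\rangle+(\nabla\mu-\vp\uu,\nabla v)=0,\qquad\forall\,v\in V,\ \text{a.e. in }(0,T).
\end{equation}
It is \emph{strong} if, in addition,
\begin{gather*}
\uu\in L^\infty(0,T;H^1(\Omega)),\qquad p\in L^\infty(0,T;H^2(\Omega)),\\
\vp\in L^\infty(0,T;W^{2,6}(\Omega))\cap H^1(0,T;V),\qquad\mu\in L^\infty(0,T;V)\cap L^2(0,T;H^3(\Omega)).
\end{gather*}
The pressure is normalized by $\overline p=0$. When no interval is mentioned, weak solutions are defined on $[0,\infty)$. We use two existence results.

\begin{theorem}[{\cite[Theorems 3.2 and 6.1]{G}}]\label{EX}
There exists a weak solution on $[0,\infty)$. If $d=3$ and $\vp_0\in\DD$, there exists a strong solution on an interval $[0,T_0]$, where $T_0>0$ depends on $\vp_0$ only through $\overline{\vp_0}$ and upper bounds for $\|\vp_0\|_V$ and $\|-\Delta\vp_0+F'(\vp_0)\|_V$.
\end{theorem}

Fix any weak solution. Its mean $\overline\vp$ is constant. We set
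$$
m=\mu+\theta_0\vp=-\Delta\vp+F'(\vp),\qquad H=1+D,
$$
and we call a time $s\ge0$ \emph{admissible} if $\vp(s)\in\DD$. Almost every time is admissible. Since $\mu\nabla\vp=\nabla(\mu\vp)-\vp\nabla\mu$, we have almost everywhere in time
\begin{equation}\label{GF}
\uu=-\RR_\vp(\vp\nabla\mu),\qquad D=B_\vp(\mu,\mu),\qquad\langle\partial_t\vp,v\rangle=-B_\vp(\mu,v),\qquad\|\partial_t\vp\|_*^2\le KD .
\end{equation}
The first two formulas define $\uu(s)$ and $D(s)$ at every admissible time. At such times
\begin{equation}\label{LIP}
\|\nabla\vp\|_{L^\infty}\le CH^{\frac1{6-d}},\qquad\|m\|_V^2\le C(\overline{\vp_0})H .
\end{equation}
Indeed, \eqref{E3} with $r=r_0(1+\|\nabla m\|)^{-2/(6-d)}$ gives $\|\nabla\vp\|_{L^\infty}\le C(1+\|\nabla m\|)^{2/(6-d)}$. Since $\|\nabla m\|\le\|\nabla\mu\|+C\|\nabla\vp\|_{L^\infty}$ and $2/(6-d)<1$, the first estimate and the bound for $\nabla m$ follow. The bound for $\overline m$ is the usual one: test \eqref{ELL} with $\vp-\overline\vp$ and use $|F'(s)|\le C(\overline\vp)\,F'(s)(s-\overline\vp)+C'(\overline\vp)$.

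\begin{lemma}\label{LEI}
Let $\eta\in\mathcal C^2(\overline\Omega)$ be nonnegative and set $g=\eta m-\nabla\eta\cdot\nabla\vp$. For every admissible $s$ and every $t>s$,
\begin{equation}\label{lei}
\frac12\int_\Omega\eta|\nabla(\vp(t)-\vp(s))|^2\d x\le\int_s^t\langle\partial_t\vp(\tau),g(\tau)-g(s)\rangle\d\tau .
\end{equation}
\end{lemma}

\begin{proof}
The function $E_\eta(t)=\int_\Omega\eta\,(\frac12|\nabla\vp(t)|^2+F(\vp(t)))\d x$ is continuous. Convexity of $F$ and an integration by parts give, for admissible $s$ and all $t\ge0$,
\begin{equation}\label{conv}
E_\eta(t)-E_\eta(s)\ge(g(s),\vp(t)-\vp(s))+\frac12\int_\Omega\eta|\nabla(\vp(t)-\vp(s))|^2\d x .
\end{equation}
Hence, for $h>0$ and almost every $\tau$,
$$
(g(\tau),\vp(\tau+h)-\vp(\tau))\le E_\eta(\tau+h)-E_\eta(\tau)\le(g(\tau+h),\vp(\tau+h)-\vp(\tau)).
$$
We divide by $h$, integrate over $(s,t)$ and let $h\to0$. Since $g\in L^2(0,T;V)$ and $\vp\in H^1(0,T;V')$, we find $E_\eta(t)-E_\eta(s)=\int_s^t\langle\partial_t\vp,g\rangle\d\tau$ for all $s<t$. Together with \eqref{conv} this is \eqref{lei}.
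\end{proof}

For $\eta=1$ the identity just obtained gives \eqref{EI}. In particular $D\in L^1(0,\infty)$.

\begin{lemma}\label{A1}
Let $c_0=\theta_0^2K/4$ and $h_0=\min\{1,1/(2c_0)\}$. For every admissible $s$ and $0<h\le h_0$,
\begin{equation}\label{a1}
\fint_s^{s+h}H\d\tau\le(1+2c_0h)\min\Big\{K,\ 1+C\fint_s^{s+h}\|\vp(\tau)-\vp(s)\|_{L^\infty}\d\tau\Big\}H(s).
\end{equation}
Moreover,
\begin{equation}\label{HI}
H\in L^q_{\rm loc}(0,\infty)\qquad\text{for every }q<1+\nu_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\vp(s+h)-\vp(s)$. By \eqref{lei} with $\eta=1$ and \eqref{GF},
$$
\|\nabla w\|^2+2\int_s^{s+h}B_{\vp}(\mu,\mu-\mu(s))\d\tau\le\theta_0\|w\|^2\le\|\nabla w\|^2+\frac{\theta_0^2}{4}\|w\|_*^2 .
$$
We have $2B_\vp(\mu,\mu-\mu(s))\ge D-B_\vp(\mu(s),\mu(s))$ and $\|w\|_*^2\le Kh\int_s^{s+h}D\d\tau$. Therefore
$$
(1-c_0h)\int_s^{s+h}D\d\tau\le\int_s^{s+h}B_{\vp(\tau)}(\mu(s),\mu(s))\d\tau,
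$$
and \eqref{a1} follows from \eqref{B}. For any $K'>K$, Lemma \ref{GEH} now applies to $H$ on all sufficiently short intervals with an admissible left endpoint. As $1/(K-1)=\nu_*$, this gives \eqref{HI}.
\end{proof}

\section{Uniqueness of Weak Solutions in Two Dimensions}\label{S4}

We state the stability estimate in both dimensions, since it is needed again in Section \ref{S5}.

\begin{theorem}\label{UNIQ}
Let $d=2,3$ and let $(\uu_i,p_i,\vp_i)$, $i=1,2$, be weak solutions on $[0,T]$ with the same mean. If $H_1,H_2\in L^{4/(6-d)}(0,T)$, then for all $t\in[0,T]$
\begin{equation}\label{stab}
\|\vp_1(t)-\vp_2(t)\|_*\le\|\vp_1(0)-\vp_2(0)\|_*\exp\Big(C\int_0^t(H_1+H_2)^{\frac4{6-d}}\d\tau\Big).
\end{equation}
For $d=2$ the assumption always holds, by \eqref{EI}. Hence weak solutions are unique in dimension two.
\end{theorem}

\begin{proof}
As in \cite{GGW,G}, we work in the dual norm and treat the velocity by duality. The estimate \eqref{LIP} allows us to dispense with bounds on the pressure. Set
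$$
w=\vp_1-\vp_2,\quad\psi=A^{-1}w,\quad\vv=\RR_{\vp_1}(\vp_1\nabla\psi),\quad L=(H_1+H_2)^{\frac1{6-d}} .
$$
Then $\|\nabla\vp_i\|_{L^\infty}\le CL$ and $\|\uu_i\|\le CL^{3-d/2}$. The field $\nu(\vp_1)\vv-\vp_1\nabla\psi$ is a gradient, so that
$$
\nu(\vp_1)\operatorname{curl}\vv=\nabla\vp_1\times\big(\nabla\psi-\nu'(\vp_1)\vv\big).
$$
Thus $\|\vv\|\le C\|w\|_*$ and, by \eqref{curl}, $\|\vv\|_V\le CL\|w\|_*$. Because $\vv\in\Hs$ and $\partial_{\n}\vp_i=0$, Darcy's law gives
$$
(\nu(\vp_i)\uu_i,\vv)=-(\Delta\vp_i\nabla\vp_i,\vv)=(\nabla\vp_i\otimes\nabla\vp_i,\nabla\vv).
$$
We test the difference of the equations \eqref{weak} with $\psi$. Using the monotonicity of $F'$ and the identity $(\uu_1-\uu_2,\vp_1\nabla\psi)=(\nu(\vp_1)(\uu_1-\uu_2),\vv)$, we obtain
$$
\frac12\ddt\|w\|_*^2+\|\nabla w\|^2\le\theta_0\|w\|^2+I_1+I_2,
$$
where
$$
I_1=(\nabla\vp_1\otimes\nabla w+\nabla w\otimes\nabla\vp_2,\nabla\vv),\qquad I_2=(w\uu_2,\nabla\psi)-((\nu(\vp_1)-\nu(\vp_2))\uu_2,\vv).
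$$
Clearly $\theta_0\|w\|^2+I_1\le CL^2\|w\|_*\|\nabla w\|$. Put $J=\|\nabla w\|+L^2\|w\|_*$. Then $\|w\|+\|\nabla\psi\|_V+\|\vv\|_V\le C\|w\|_*^{1/2}J^{1/2}$, and \eqref{interp} yields
$$
\|w\|_{L^4}\le C\|w\|_*^{\frac12-\frac d8}J^{\frac12+\frac d8},\qquad\|\nabla\psi\|_{L^4}+\|\vv\|_{L^4}\le C\|w\|_*^{1-\frac d8}J^{\frac d8}.
$$
Consequently $I_2\le C(L^2\|w\|_*)^{\frac32-\frac d4}J^{\frac12+\frac d4}$. By Young's inequality, $\ddt\|w\|_*^2\le CL^4\|w\|_*^2$, and \eqref{stab} follows.
\end{proof}

\section{Singular Times and Weak-Strong Uniqueness in Three Dimensions}\label{S5}

From now on $d=3$. Given a weak solution, let $\TT$ be the set of times $t>0$ such that $H$ is essentially unbounded in every neighborhood of $t$. It is closed in $(0,\infty)$.

\begin{theorem}\label{TIMES}
Every weak solution has the following properties.
\begin{itemize}
\item[(i)] The set $\TT$ is bounded. The solution is strong on every compact interval contained in $(0,\infty)\setminus\TT$.
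\item[(ii)] A time $t_0>0$ lies outside $\TT$ if and only if, for some $\eps>0$, the functions $\vp(t)$, $t_0-\eps<t<t_0$, are equicontinuous on $\overline\Omega$.
\item[(iii)] If $\vp_0\in\DD$, then $T_*=\inf\TT\in(0,\infty]$ and the solution is strong on $[0,T]$ for all $T<T_*$. Any other weak solution with datum $\vp_0$ coincides with it on $[0,T_*)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: The constant in \eqref{a1} tends to one.}
Let $s$ be admissible, $h\le h_0$ and $y=h^{1/4}H(s)^{1/3}$. By \eqref{a1} we have $\fint_s^{s+h}H\le2KH(s)$. Hence \eqref{GF} and \eqref{LIP} give, for $w(\tau)=\vp(\tau)-\vp(s)$,
$$
\sup_{s\le\tau\le s+h}\|w(\tau)\|_*\le ChH(s)^{\frac12},\qquad\fint_s^{s+h}\|\nabla w\|_{L^\infty}\d\tau\le CH(s)^{\frac13}.
$$
By \eqref{interpinf} with $r=r_0h^{1/4}$, the average of $\|w\|_{L^\infty}$ is at most $C(y+y^{3/2})$. We use the second entry of the minimum in \eqref{a1} if $y\le1$, and the first one otherwise. Since $h\le y$, we find
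\begin{equation}\label{near1}
\fint_s^{s+h}H\d\tau\le\big(1+Ch^{\frac14}H(s)^{\frac13}\big)H(s).
\end{equation}

\textbf{Step 2: A smallness criterion.}
We claim that there is $\eps_1>0$ such that, for every Lebesgue point $t$ of $H$ and every $s_0\ge0$ with $0<t-s_0\le h_0$,
\begin{equation}\label{epstime}
\int_{s_0}^tH\d\tau\le\eps_1(t-s_0)^{\frac14}\quad\Longrightarrow\quad H(t)\le2\fint_{s_0}^tH\d\tau .
\end{equation}
Let $G(s)=\fint_s^tH$, so that $G'(s)=(G(s)-H(s))/(t-s)$ almost everywhere. This is negative where $H(s)>G(s)$. Elsewhere \eqref{near1} bounds it by $C(t-s)^{-3/4}G(s)^{4/3}$. Therefore, for $s_0\le s<t$,
$$
G(s)^{-\frac13}\ge G(s_0)^{-\frac13}-C(t-s_0)^{\frac14}\ge\big(1-C\eps_1^{\frac13}\big)G(s_0)^{-\frac13}.
$$
Letting $s\to t$ proves \eqref{epstime}. A strict inequality persists when $t$ varies slightly, so
\begin{equation}\label{crit}
\int_{t_0-h}^{t_0}H\d\tau<\eps_1h^{\frac14}\ \text{ for some }0<h<\min\{h_0,t_0\}\quad\Longrightarrow\quad t_0\notin\TT .
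\end{equation}
If $s_0$ is admissible, then $\int_{s_0}^tH\le2K(t-s_0)H(s_0)$, and \eqref{epstime} shows that
\begin{equation}\label{right}
H\text{ is essentially bounded on a right neighborhood of every admissible time.}
\end{equation}

\textbf{Step 3: Proof of (i) and (iii).}
Fix $h<h_0$ with $h<\eps_1h^{1/4}$. Since $D\in L^1(0,\infty)$, \eqref{crit} applies to all large $t_0$. Thus $\TT$ is bounded.

Suppose that $H$ is essentially bounded on a compact interval. By \eqref{LIP}, so is $\|m\|_V$. The continuity of the solution map of \eqref{ELL} and the compactness of $V\subset L^2(\Omega)$ show that every time $s$ in the interval is admissible, with the same bound for $\|m(s)\|_V$. Theorem \ref{EX} provides a strong solution starting from $\vp(s)$, with a lifespan independent of $s$. By Theorem \ref{UNIQ} it coincides with the given solution on the common part of their intervals. This proves (i).

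If $\vp_0\in\DD$, then \eqref{right} gives $T_*>0$ and $H\in L^\infty(0,T)$ for $T<T_*$. Suppose that a second weak solution agrees with the first on a maximal interval $[0,t_1]$ with $0\le t_1<T_*$. The time $t_1$ is admissible for both. By \eqref{right} and Theorem \ref{UNIQ} they agree beyond $t_1$, a contradiction.

\textbf{Step 4: Proof of (ii).}
If $t_0\notin\TT$, the functions $\vp(t)$ are uniformly Lipschitz for $t$ near $t_0$, by \eqref{LIP}. Conversely, equicontinuity and $\vp\in\mathcal C([0,\infty);V)$ imply that $\vp(t)\to\vp(t_0)$ uniformly as $t\uparrow t_0$. Then \eqref{a1} gives $\int_s^{t_0}H\le2(t_0-s)H(s)$ for almost all $s<t_0$ near $t_0$. This says that $(t_0-s)^{-1/2}\int_s^{t_0}H$ is nonincreasing in $s$. Hence $\int_{t_0-h}^{t_0}H=O(h^{1/2})$, and \eqref{crit} applies.
\end{proof}

\section{Partial Regularity in Three Dimensions}\label{S6}

The \emph{singular set} of a weak solution is the set of essential discontinuities of $\vp$:
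$$
\Sigma=\big\{z\in\overline\Omega\times(0,\infty):\ \operatorname{osc}\vp(z)>0\big\},\qquad\operatorname{osc}\vp(z)=\lim_{r\to0}\ \operatorname*{ess\,osc}_{Q_r(z)}\vp .
$$

\begin{theorem}\label{PR}
Let $d=3$ and assume (A1)-(A3). Every weak solution to \eqref{HSCH}-\eqref{BC} has the following properties.
\begin{itemize}
\item[(i)] $\Sigma$ is closed in $\overline\Omega\times(0,\infty)$, and $\vp$ is locally H\"older continuous on its complement. There is $\omega>0$, depending only on $\Omega$, $\nu$ and $\Psi$, such that $\operatorname{osc}\vp\ge\omega$ on $\Sigma$.
\item[(ii)] $\mathcal P^\lambda(\Sigma)=0$ for every $\lambda\ge0$ with $\lambda>1-3\nu_*$. In particular, the parabolic Hausdorff dimension of $\Sigma$ is strictly less than $1$.
\item[(iii)] The projection of $\Sigma$ on the time axis is $\TT$. In particular, the Hausdorff dimension of $\TT$ is at most $\frac14(1-3\nu_*)_+$.
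\end{itemize}
\end{theorem}

\subsection{Scale-invariant quantities}
Let $z_0=(x_0,t_0)$ and $\Omega_R=\Omega_R(x_0)$. For $r\le R\le r_0$ and $R^4<t_0$ we define
$$
e_R=\int_{\Omega_R}|\nabla m|^2+|\uu|^2+R^{-2}m^2+R^{-4}|\nabla\vp|^2\d x,\qquad X_{z_0}(R,r)=\frac1R\int_{t_0-r^4}^{t_0}e_R\d\tau .
$$
The spatial radius $R$ and the time scale $r$ vary independently. We omit $z_0$ when it is fixed. If $R/\rho$ is a power of two, $\sum_{R'}$ denotes the sum over $R'=\rho,2\rho,\dots,R$, and we put
$$
Z_\alpha(\rho,R;r)=\sum_{R'}\Big(\frac{R'}\rho\Big)^\alpha X(R',r).
$$
By \eqref{E2} and Sobolev's inequality,
\begin{equation}\label{esup}
\|\nabla\vp\|^2_{L^\infty(\Omega_{R/2})}\le CRe_R,\qquad\|m\|^2_{L^6(\Omega_R)}\le Ce_R .
\end{equation}
H\"older's inequality then gives $e_\rho\le C(R/\rho)e_R$, that is,
\begin{equation}\label{crude}
X(\rho,r)\le C(R/\rho)^2X(R,r),\qquad r\le\rho\le R .
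\end{equation}

We say that $\vp$ is \emph{$\omega$-flat at $z_0$ on the scales $[r,R]$} if there is a constant $c\in[-1,1]$ such that, for every $r'\in[r,R]$,
\begin{align}
\fint_{\Omega_{r'}}|\vp(x,t)-c|^2\d x&\le\omega^2\qquad\text{for a.e. }t\in(t_0-R^4,t_0),\label{F1}\\
\fint_{t_0-r'^4}^{t_0}|\vp(x,t)-c|^2\d t&\le\omega^2\qquad\text{for a.e. }x\in\Omega_R.\label{F2}
\end{align}
Flatness passes to subintervals of $[r,R]$. It allows large oscillations on scales below $r$.

\subsection{A weighted estimate}
The next lemma is the central step.

\begin{lemma}\label{WE}
Let $0<\alpha<1$ and $0<b<4\alpha/(2-\alpha)$. There exist $\omega\in(0,r_0]$ and $C$ with the following property. If $r\le\rho\le R\le\omega$, $R/\rho$ is a power of two, and $\vp$ is $\omega$-flat at $z_0$ on the scales $[r,R]$, then
\begin{equation}\label{we}
Z_\alpha(\rho,R;r)\le C\Big(\frac r\rho\Big)^bZ_\alpha(\rho,R;\rho)+C\Big(\frac R\rho\Big)^\alpha X(R,\rho).
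\end{equation}
\end{lemma}

\begin{proof}
We may assume $r\le\rho/2$. Set $\sigma=1-\alpha$ and $\kappa=1+2\sigma/\alpha=(2-\alpha)/\alpha$. Fix $\eps>0$ so that
$$
a=\frac{1-4\eps}{\kappa+2\eps}>\frac b4 ,
$$
and note that $a<1$. The number $\omega$ will be small in terms of $\alpha$ and $\eps$.

\smallskip
\textbf{Step 1: The weight.}
If $B_R(x_0)\subset\Omega$, let $x^*=x_0$. Otherwise let $x^*=2x_b-x_0$, where $x_b$ is the point of $\partial\Omega$ nearest to $x_0$. Define
$$
\varrho=(\rho^2+|x-x_0|^2)^{\frac12},\qquad\varrho_*=(\rho^2+|x-x^*|^2)^{\frac12},\qquad\eta_0=\varrho^{-\sigma}+\varrho_*^{-\sigma}.
$$
The exterior ball condition gives $\varrho\le3\varrho_*$ on $\overline\Omega$. Hence $|\nabla^k\eta_0|\le C\varrho^{-\sigma-k}$ for $k\le2$. In $\mathbb R^3$ we have $-\Delta\varrho^{-\sigma}\ge\sigma\alpha\varrho^{-\sigma-2}$ and $|\nabla\varrho^{-\sigma}|\le\sigma\varrho^{-\sigma-1}$, and likewise for $\varrho_*$. By the Cauchy-Schwarz inequality,
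\begin{equation}\label{super}
-\Delta\eta_0\ge\sigma\alpha\varrho^{-\sigma-2},\qquad|\nabla\eta_0|^2\le\frac\sigma\alpha\,\eta_0\,(-\Delta\eta_0).
\end{equation}
On $\partial\Omega\cap B_R(x_0)$ we have $|x_0-x_b|\le\varrho$, $|x-x_b|\le2\varrho$ and $\varrho_*\le3\varrho$. Smoothness of $\partial\Omega$ gives $|(x-x_b)\cdot\n(x)|\le C\varrho^2$ and $|\varrho_*^2-\varrho^2|=4|x_0-x_b|\,|(x-x_b)\cdot\n(x_b)|\le C\varrho^3$. Therefore
\begin{equation}\label{dn}
|\partial_{\n}\eta_0|=\sigma\big|2\varrho^{-\sigma-2}(x-x_b)\cdot\n+(\varrho_*^{-\sigma-2}-\varrho^{-\sigma-2})(x-x^*)\cdot\n\big|\le C\varrho^{-\sigma}.
\end{equation}

Let $\chi$ be a standard cutoff for $B_{R/4}(x_0)\subset B_{R/2}(x_0)$, and let $\eta=\chi\eta_0$. Then $|\nabla^k\eta|\le C\varrho^{-\sigma-k}$ for $k\le2$. We introduce the functions of time
\begin{gather*}
W=\int_{\Omega_R}\eta_0\big(|\nabla m|^2+\nu(\vp)|\uu|^2\big)-\frac12m^2\Delta\eta_0\d x,\\
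P=\int_{\Omega_R}\varrho^{-\sigma-4}|\nabla\vp|^2\d x,\qquad N=R^{-\sigma}e_R .
\end{gather*}
Since $\varrho^{-\sigma-k}\simeq\sum_{R'}R'^{-\sigma-k}\mathbf 1_{\Omega_{R'}}$ on $\Omega_R$, we have $N\le C(W+P)$ and
\begin{equation}\label{equiv}
\int_{t_0-r'^4}^{t_0}(W+P)\d\tau\simeq\rho^\alpha Z_\alpha(\rho,R;r'),\qquad r'\le\rho .
\end{equation}

\textbf{Step 2: Three auxiliary inequalities.}
For $f\in V$ put $[f]^2=\int_{\Omega_R}\varrho^{-\sigma}(|\nabla f|^2+\varrho^{-2}f^2)\d x$. By \eqref{super}, $[m]^2\le CW$. First,
\begin{equation}\label{T1}
\int_\Omega f\nabla f\cdot\nabla\eta\d x\ge-\frac12\int_{\Omega_R}f^2\Delta\eta_0\d x-CR[f]^2-CR^{-\sigma}\int_{\Omega_R}|\nabla f|^2+R^{-2}f^2\d x .
\end{equation}
To see this, integrate $\frac12\chi\nabla f^2\cdot\nabla\eta_0$ by parts. By \eqref{dn} and the trace theorem, the boundary term is bounded by $C\|\chi\varrho^{-\sigma}f^2\|_{W^{1,1}(\Omega)}\le CR[f]^2$. The terms containing $\nabla\chi$ or $1-\chi$ are supported where $\varrho\simeq R$, and they give the last integral.

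Second, \eqref{F1} and $|\vp-c|\le2$ imply $\|\vp-c\|^2_{L^3(\Omega_{R'})}\le C\omega^{4/3}R'^2$. We use H\"older's and Sobolev's inequalities on each $\Omega_{R'}$ and sum with the weights $R'^{-\sigma-2}$. For almost every time in $(t_0-R^4,t_0)$ this gives
\begin{equation}\label{T2}
\int_{\Omega_R}\varrho^{-\sigma-2}|\vp-c|^2f^2\d x\le C\omega^{\frac43}[f]^2 .
\end{equation}

Third, summing \eqref{E1} with the same weights, we get
\begin{equation}\label{T3}
\int_\Omega\varrho^\sigma|\nabla(\nabla\eta\cdot\nabla\vp)|^2\d x\le CP+C\int_{\Omega_{R/2}}\varrho^{-\sigma-2}|\nabla^2\vp|^2\d x\le C\big(P+P^{\frac12}W^{\frac12}\big).
\end{equation}

\textbf{Step 3: Coercivity.}
Since $\uu\in\Hs$, equation \eqref{weak} reads $\langle\partial_t\vp,v\rangle=-(\jj,\nabla v)$ with
$$
\jj=\nabla m-(\vp-c)\uu-\theta_0\nabla\vp,\qquad\int_{\Omega_R}\varrho^{-\sigma}|\jj|^2\d x\le C(W+P).
$$
Let $g=\eta m-\nabla\eta\cdot\nabla\vp$. We claim that, for small $\omega$,
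\begin{equation}\label{lower}
(\jj,\nabla g)\ge(1-\eps)W-C(P+N)\qquad\text{a.e. in }(t_0-R^4,t_0).
\end{equation}
Darcy's law can be written as $\nu(\vp)\uu+\nabla\pi=-(\vp-c)\nabla m$, where $\pi\in V$ has zero mean on $\Omega_R$. Equivalently,
$$
-\nu(c)\uu=\nabla\pi+\ff,\qquad\ff=(\vp-c)\nabla m+(\nu(\vp)-\nu(c))\uu .
$$
Using $(\uu,\nabla(\eta\pi))=0$, we obtain the identity
\begin{align*}
\big(\nabla m-(\vp-c)\uu,\nabla(\eta m)\big)={}&\int_\Omega\eta\big(|\nabla m|^2+\nu(\vp)|\uu|^2\big)+m\nabla m\cdot\nabla\eta\d x\\
&+\frac1{\nu(c)}\int_\Omega\pi\nabla\pi\cdot\nabla\eta\d x+\int_\Omega\Big(\frac{\pi\ff}{\nu(c)}-(\vp-c)m\uu\Big)\cdot\nabla\eta\d x .
\end{align*}
Call the three terms on the right $J_1,J_2,J_3$, and let $\Pi=\int_{\Omega_R}\varrho^{-\sigma-2}\pi^2\d x$. As $|\nabla\pi|\le C(|\nabla m|+|\uu|)$, we have $[\pi]^2\le CW+\Pi$. By \eqref{T1}, \eqref{super} and Poincar\'e's inequality for $\pi$,
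$$
J_1\ge W-CRW-CN,\qquad J_2\ge\frac{\sigma\alpha}{2\nu(c)}\Pi-CR(W+\Pi)-CN .
$$
Since $|\ff|\le C|\vp-c|(|\nabla m|+|\uu|)$, \eqref{T2} gives
$$
|J_3|\le C\omega^{\frac23}([\pi]+[m])W^{\frac12}\le C\omega^{\frac23}(W+\Pi).
$$
For $R\le\omega$ small, the total coefficient of $\Pi$ is nonnegative and $J_1+J_2+J_3\ge(1-\eps/2)W-CN$. By \eqref{T3}, the remaining terms of $(\jj,\nabla g)$ satisfy
\begin{equation}\label{rest}
\theta_0|(\nabla\vp,\nabla(\eta m))|+|(\jj,\nabla(\nabla\eta\cdot\nabla\vp))|\le CP^{\frac12}W^{\frac12}+C(W+P)^{\frac12}\big(P+P^{\frac12}W^{\frac12}\big)^{\frac12}.
\end{equation}
This is at most $\frac\eps2W+CP$, and \eqref{lower} follows.

\smallskip
\textbf{Step 4: Comparison with an earlier time.}
Let $s=t_0-h$ be admissible, with $r^4\le h\le\rho^4$, and let $s<t\le t_0$. By \eqref{super} and the Cauchy-Schwarz inequality, pointwise,
$$
\frac{|\nabla(\eta_0m(s))|^2}{\eta_0}\le\Big(1+\frac{2\sigma}\alpha\Big)\Big(\eta_0|\nabla m(s)|^2-\frac12m(s)^2\Delta\eta_0\Big).
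$$
We use this on $\Omega_{R/4}$, where $\eta=\eta_0$, and we bound the rest by $N$. We find
$$
\big(\nabla m(\tau),\nabla(\eta m(s))\big)\le\frac12W(\tau)+\frac\kappa2W(s)+C\big(N(\tau)+N(s)\big).
$$
In the convective term the test function does not depend on $\tau$, so we may integrate $|\vp-c|^2$ in time first. By \eqref{F2},
\begin{align*}
\int_s^t\big|\big((\vp-c)\uu,\nabla(\eta m(s))\big)\big|\d\tau
&\le C\Big(\int_s^tW\d\tau\Big)^{\frac12}\Big(\int_\Omega\varrho^\sigma|\nabla(\eta m(s))|^2\int_s^{t_0}|\vp-c|^2\d\tau\d x\Big)^{\frac12}\\
&\le C\omega\Big(\int_s^tW\d\tau\Big)^{\frac12}\big(hW(s)\big)^{\frac12}.
\end{align*}
The other two terms of $(\jj(\tau),\nabla g(s))$ are estimated as in \eqref{rest}, with the first factor of each product taken at time $\tau$ and the second at time $s$. For small $\omega$ we arrive at
$$
\int_s^t(\jj,\nabla g(s))\d\tau\le\Big(\frac12+\eps\Big)\int_s^tW\d\tau+\Big(\frac\kappa2+\eps\Big)hW(s)+C\mathcal E(h),
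$$
where $\mathcal E(h)=\int_s^{t_0}(P+N)\d\tau+h\,(P+N)(s)$. Lemma \ref{LEI} and \eqref{lower} now yield
\begin{equation}\label{master}
\int_\Omega\eta|\nabla(\vp(t)-\vp(s))|^2\d x+(1-4\eps)\int_s^tW\d\tau\le(\kappa+2\eps)hW(s)+C\mathcal E(h).
\end{equation}

\textbf{Step 5: Integration.}
Let
$$
S_0=\int_{t_0-\rho^4}^{t_0}(W+P)\d\tau,\qquad N_0=\int_{t_0-\rho^4}^{t_0}N\d\tau=R^\alpha X(R,\rho).
$$
Choose an admissible $s\in(t_0-\rho^4,t_0-\rho^4/2)$ with $(W+P)(s)\le2\rho^{-4}S_0$. The right-hand side of \eqref{master} is then at most $CS_0$. Splitting $P(t)$ into the integrals over $\Omega_{R/4}$ and over its complement, we get for almost every $t\in(t_0-\rho^4/2,t_0)$
\begin{equation}\label{Pbound}
P(t)\le2P(s)+2\rho^{-4}\int_\Omega\eta|\nabla(\vp(t)-\vp(s))|^2\d x+CN(t)\le C\rho^{-4}S_0+CN(t).
\end{equation}
Set $G(h)=\int_{t_0-h}^{t_0}W\d\tau$. By \eqref{master} with $t=t_0$ we have $aG(h)\le hG'(h)+C\mathcal E(h)$. In view of \eqref{Pbound},
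$$
-\big(h^{-a}G(h)\big)'\le Ch^{-a}\big(\rho^{-4}S_0+h^{-1}N_0+N(t_0-h)\big)\qquad\text{for a.e. }h\in(r^4,\rho^4/2).
$$
Integrating and using $0<a<1$, we obtain $G(r^4)\le C(r/\rho)^{4a}S_0+CN_0$. By \eqref{Pbound}, the same bound holds for $\int_{t_0-r^4}^{t_0}P\d\tau$. Since $4a>b$, \eqref{we} follows from \eqref{equiv}.
\end{proof}

\subsection{Decay on flat scales}

\begin{lemma}\label{DEC}
For every $\delta>0$ there exist $\omega\in(0,r_0]$, $\gamma\in(0,1]$ and $C$ with the following property. Let $R\le\omega$, let $R/r$ be a power of two, and let $\vp$ be $\omega$-flat at $z_0$ on the scales $[r,R]$. If
\begin{equation}\label{drive}
X(R,r')\le M(r'/R)^\delta\qquad\text{for all }r'\in[r,R],
\end{equation}
then $X(r,r)\le CM(r/R)^\gamma$.
\end{lemma}

\begin{proof}
Call $\alpha>0$ \emph{good} if, for every $\delta>\alpha$, the lemma holds with the stronger conclusion
$$
Z_\alpha(r,R;r)\le CM(r/R)^\gamma .
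$$
The number $2$ is good. Indeed, by \eqref{crude}, each of the $1+\log_2(R/r)$ terms of $Z_2(r,R;r)$ is at most $CM(r/R)^{\delta-2}$. We shall prove that
\begin{equation}\label{induct}
\alpha'\text{ good},\quad0<\alpha<1,\quad\alpha<\alpha'<\frac{4\alpha}{2-\alpha}\qquad\Longrightarrow\qquad\alpha\text{ good}.
\end{equation}
It then follows successively that $\frac34,\frac38,\frac3{16},\dots$ are good, which proves the lemma.

Let $\delta>\alpha$ and fix $b$ with $\alpha'<b<4\alpha/(2-\alpha)$. Take $\omega$ small enough for Lemma \ref{WE} and for the goodness of $\alpha'$ with the exponent $b$ in \eqref{drive}. Let $\gamma'$ be the resulting decay exponent. Write $Z(\rho)=Z_\alpha(\rho,R;\rho)$. Let $\vartheta$ be a negative power of two, and let $R/\rho$ be a power of two with $\vartheta\rho\ge r$. By \eqref{we} and \eqref{drive},
$$
Z_\alpha(\rho,R;r')\le CM'(r'/\rho)^b\quad\text{for }r'\in[\vartheta\rho,\rho],\qquad M'=Z(\rho)+\vartheta^{-b}M(\rho/R)^{\delta-\alpha},
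$$
with $C$ independent of $\vartheta$. In particular $X(\rho,r')\le CM'(r'/\rho)^b$. We may therefore use the goodness of $\alpha'$ on the scales $[\vartheta\rho,\rho]$, and we get
$$
Z(\vartheta\rho)\le Z_{\alpha'}(\vartheta\rho,\rho;\vartheta\rho)+\vartheta^{-\alpha}Z_\alpha(\rho,R;\vartheta\rho)\le C\big(\vartheta^{\gamma'}+\vartheta^{b-\alpha}\big)M' .
$$
Fix $\vartheta$ so that the factor in front of $M'$ is at most $\frac12$. Then
$$
Z(\vartheta\rho)\le\tfrac12Z(\rho)+CM(\rho/R)^{\delta-\alpha},\qquad Z(R)\le M .
$$
By iteration there is $\gamma\in(0,1]$ such that $Z(\vartheta^nR)\le CM\vartheta^{n\gamma}$ as long as $\vartheta^nR\ge r$. For the last such $n$, \eqref{crude} gives $Z(r)\le CZ(\vartheta^nR)$. This proves \eqref{induct}.
\end{proof}

Conversely, decay implies flatness. For $z=(x,t)$ we set
$$
Y(z,\rho)=X_{(x,t)}(\rho,\rho)+X_{(x,t+\rho^4)}(\rho,\rho)=\frac1\rho\int_{t-\rho^4}^{t+\rho^4}e_\rho\d\tau .
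$$

\begin{lemma}\label{OSC}
Let $\gamma>0$, $4R\le r_0$ and $(5R)^4<t_0$, and let $R/r$ be a power of two. Assume that
$$
Y(z,\rho)\le\Lambda(\rho/R)^\gamma\qquad\text{for }\dist(z,z_0)\le R\text{ and }\rho=2r,4r,\dots,4R .
$$
Then $\vp$ is $C\Lambda^{1/2}$-flat at $z_0$ on the scales $[r,R]$. If the assumption holds for all such $r$, then $\vp$ is H\"older continuous near $z_0$.
\end{lemma}

\begin{proof}
Fix $z=(x,t)$ and $\rho$, and write $Y=Y(z,\rho)$ and $I=(t-\rho^4,t+\rho^4)$. We have
$$
\|\nabla\mu-\vp\uu\|^2_{L^2(Q_\rho(z))}\le C\rho Y,\qquad\|\nabla\vp\|^2_{L^2(Q_\rho(z))}\le\rho^5Y .
$$
Let $\zeta$ be a standard cutoff for $B_{\rho/2}(x)\subset B_\rho(x)$. By \eqref{weak}, the weighted mean $\int_\Omega\zeta\vp(\tau)/\int_\Omega\zeta$ varies by at most $CY^{1/2}$ on $I$. Let $c(z,\rho)$ be its value at $\tau=t$. Poincar\'e's inequality gives
\begin{equation}\label{O0}
\fint_{Q_\rho(z)}|\vp-c(z,\rho)|^2\le CY .
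\end{equation}
Testing \eqref{weak} with $\zeta^2(\vp-c(z,\rho))$ shows that $\|\zeta(\vp-c(z,\rho))\|^2$ varies by at most $C\rho^3Y$ on $I$. With \eqref{O0} this proves the first of the inequalities
\begin{equation}\label{O1}
\sup_{\tau\in I}\fint_{\Omega_{\rho/2}(x)}|\vp(\tau)-c(z,\rho)|^2\le CY,\qquad\fint_I\|\vp-c(z,\rho)\|^2_{L^\infty(\Omega_{\rho/2}(x))}\d\tau\le CY .
\end{equation}
The second follows from the first and \eqref{esup}.

Let $c=c(z_0,4R)$. We apply \eqref{O0} along the chain $Q_{4R}(z_0)\supset Q_{2R}(z)\supset Q_R(z)\supset\cdots$ and sum a geometric series. This gives $|c(z,\rho)-c|\le C\Lambda^{1/2}$ for $\dist(z,z_0)\le R$ and $\rho=2r,\dots,2R$. Given $r'\in[r,R]$, choose such a $\rho$ in $[2r',4r']$. Then \eqref{F1} follows from the first inequality in \eqref{O1} at the points $(x_0,t)$, and \eqref{F2} from the second at the points $(x,t_0)$. The last assertion follows from \eqref{O0} by Campanato's criterion.
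\end{proof}

\subsection{Proof of Theorem \ref{PR}}
It is enough to consider $\lambda\in[0,1)$ with $\lambda>1-3\nu_*$. Set
$$
q=\frac{4-\lambda}3\in(1,1+\nu_*),\qquad\delta=4-\frac4q>0,\qquad\text{so that }(1-\delta)q=\lambda .
$$
Let $\omega$ and $\gamma$ be given by Lemma \ref{DEC}. With $I_R=(t_0-R^4,t_0+R^4)$, define
$$
\NN(z_0,R)=R^{\delta-1}\|e_R\|_{L^q(I_R)} .
$$
This is finite by \eqref{LIP} and \eqref{HI}. Below, $R_0\le\omega/4$ and $(10R_0)^4<t_0$. If $\dist(z,z_0)+R\le R_0$, H\"older's inequality in time gives
\begin{equation}\label{morrey}
X_z(R,r')\le\NN(z_0,R_0)\Big(\frac{R_0}R\Big)^5\Big(\frac{r'}R\Big)^\delta,\qquad r'\le R .
\end{equation}

\textbf{Step 1: Proof of (i) and of the first assertion in (iii).}
Suppose that $\operatorname{osc}\vp(z_0)<\omega$. For some small $R$, the function $\vp$ is then $\omega$-flat at every $z$ near $z_0$, on all scales up to $R$. By \eqref{morrey} and Lemma \ref{DEC}, $Y(z,2^{-n}R)=O(2^{-n\gamma})$ uniformly for such $z$. By Lemma \ref{OSC}, $\vp$ is H\"older continuous near $z_0$. This proves (i).

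If $\Sigma$ has no point at time $t_0$, then by (i) and compactness $\vp$ is uniformly continuous near $\overline\Omega\times\{t_0\}$. Theorem \ref{TIMES}(ii) gives $t_0\notin\TT$. Conversely, $\vp$ is continuous on $\overline\Omega\times((0,\infty)\setminus\TT)$ by \eqref{LIP}. Thus $\TT$ is the projection of $\Sigma$.

\smallskip
\textbf{Step 2: An $\eps$-regularity criterion.}
We show that there is $\eps_0>0$ such that
\begin{equation}\label{epsreg}
\NN(z_0,R_0)\le\eps_0\quad\Longrightarrow\quad z_0\notin\Sigma .
\end{equation}
Flatness must be propagated at all nearby centers at once, so we work in slowly shrinking neighborhoods. Put
$$
R_k=2^{-k}R_0,\qquad k'=\lfloor\gamma k/12\rfloor,\qquad\ell_k=\frac{R_0}4+2\sum_{i>k}R_{i'} .
$$
Fix $k_0\ge2$, depending only on $\gamma$, with $\ell_{k_0}\le R_0/2$. We prove by induction on $k\ge k_0$ that
\begin{equation}\label{Sk}
Y(z,R_k)\le2^{-\gamma k/2}\qquad\text{whenever }\dist(z,z_0)\le\ell_k .
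\end{equation}
Let $C_1$ be the constant of Lemma \ref{OSC} for the exponent $\gamma/2$. Choose $k_1\ge k_0$ such that $k'\ge k_0+2$ and $C_12^{-\gamma k'/4}\le\omega$ for all $k>k_1$. By \eqref{morrey}, \eqref{Sk} holds for $k_0\le k\le k_1$ if $\eps_0$ is small.

Let $k>k_1$ and assume \eqref{Sk} for all indices from $k_0$ to $k-1$. Set $R=R_{k'}$ and let $\dist(\tilde z,z_0)\le\ell_k+R_k$. Every $z$ with $\dist(z,\tilde z)\le R$ satisfies $\dist(z,z_0)\le\ell_{k-1}$. Hence
$$
Y(z,R_i)\le2^{-\gamma k'/2}(R_i/R)^{\gamma/2},\qquad k'-2\le i\le k-1 .
$$
By Lemma \ref{OSC}, $\vp$ is $\omega$-flat at $\tilde z$ on the scales $[R_k,R]$. Lemma \ref{DEC} and \eqref{morrey} give
$$
X_{\tilde z}(R_k,R_k)\le C\eps_0\,2^{5k'}2^{-\gamma(k-k')}\le C\eps_0\,2^{6k'-\gamma k}\le C\eps_0\,2^{-\gamma k/2}.
$$
For $\dist(z,z_0)\le\ell_k$, the quantity $Y(z,R_k)$ is the sum of two such terms. So \eqref{Sk} holds if $2C\eps_0\le1$. The induction is complete, and Lemma \ref{OSC} yields \eqref{epsreg}.

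\smallskip
\textbf{Step 3: Removal of the lower order terms.}
Define
$$
\NN_0(z_0,R)=R^{\delta-1}\Big\|\int_{\Omega_R}|\nabla m|^2+|\uu|^2\d x\Big\|_{L^q(I_R)} .
$$
We claim that $z_0\notin\Sigma$ if $\NN_0(z_0,R)\to0$ as $R\to0$. Let $m_R$ be the mean of $m$ over $\Omega_R$, and let $\mathcal A(R)=R^{\delta/2}\|m_R\|_{L^{2q}(I_R)}$, which is finite. Poincar\'e's inequality gives $|m_{R/2}-m_R|\le CR^{-1/2}\|\nabla m\|_{L^2(\Omega_R)}$, whence
$$
\mathcal A(R/2)\le2^{-\delta/2}\mathcal A(R)+C\NN_0(z_0,R)^{\frac12}.
$$
Thus $\mathcal A(R_k)\to0$. For $L\ge4$ and small $R$, Poincar\'e's inequality for $m$ and \eqref{E3} on $\Omega_{LR}$ give
$$
\NN(z_0,R)\le C\NN_0(z_0,R)+C\mathcal A(R)^2+CL^{-2}+CL^2\NN_0(z_0,LR).
$$
We take $R=R_k$, let $k\to\infty$ and then $L\to\infty$. It follows that $\NN(z_0,R_k)\to0$, and \eqref{epsreg} applies with $R_k$ in place of $R_0$.

\smallskip
\textbf{Step 4: Covering.}
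By Step 3, $\Sigma$ is contained in the union over $n\ge1$ of the sets
$$
\Sigma_n=\Big\{z\in\overline\Omega\times[1/n,n]:\ \limsup_{R\to0}\NN_0(z,R)>1/n\Big\}.
$$
Fix $n$ and a small $\eps>0$. Vitali's lemma provides disjoint cylinders $Q_{\rho_i}(z_i)$, $z_i=(x_i,t_i)$, with $\rho_i<\eps$ and $\NN_0(z_i,\rho_i)>1/n$, such that the $Q_{5\rho_i}(z_i)$ cover $\Sigma_n$. Let $J_i=(t_i-\rho_i^4,t_i+\rho_i^4)$ and $U=\bigcup_iJ_i$. At each time $\tau$ the sets $\Omega_{\rho_i}(x_i)$ with $\tau\in J_i$ are disjoint. Since $q\ge1$, \eqref{LIP} yields
$$
\sum_i\rho_i^\lambda\le n^q\sum_i\int_{J_i}\Big(\int_{\Omega_{\rho_i}(x_i)}|\nabla m|^2+|\uu|^2\d x\Big)^q\d\tau\le Cn^q\int_UH^q\d\tau .
$$
By \eqref{HI} the right-hand side is bounded independently of $\eps$. Therefore $|U|\le2\eps^{4-\lambda}\sum_i\rho_i^\lambda\to0$, and so the right-hand side tends to zero with $\eps$. This proves $\mathcal P^\lambda(\Sigma_n)=0$, and hence (ii). A cylinder of radius $\rho$ projects onto an interval of length $2\rho^4$, which gives the dimension bound in (iii). \qed

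\section{Concluding Remarks}\label{S7}

Theorem \ref{PR} shows that the singularities of a three-dimensional flow, if any exist, cannot fill a curve, even at a single instant and however strong the capillary coupling. For example, an axisymmetric weak solution is continuous away from its axis for $t>0$. When $\nu_*>1/3$ the value $\lambda=0$ is allowed and $\Sigma$ is empty; this case already follows from \eqref{HI} and \eqref{crit}. The local theory of Section \ref{S6} is what covers small viscosities, or equivalently small mobilities.

The estimates use the convexity of $F$ and the bound $|\vp|\le1$, but no growth relation between the derivatives of $F$. In particular, they neither assume nor prove strict separation from the pure phases. The main question left open is whether $\Sigma$ can be nonempty for some viscosity. By Theorem \ref{PR}(i), this would require the flow to carry an oscillation of fixed size down to arbitrarily small scales against the fourth order diffusion.

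\appendix
\section{A One-Sided Gehring Lemma}\label{App}

The self-improvement of one-sided weights is known \cite{Saw,MR}, and the exponent below is the one found in \cite{BSW} for two-sided weights. We include a proof of the form used above.

\begin{lemma}\label{GEH}
Let $K'>1$ and let $f\ge0$ be integrable on $[a,b]$, with $f(a)<\infty$. Suppose that $\fint_s^tf\le K'f(s)$ for all $t\in(s,b]$, both for $s=a$ and for almost every $s\in(a,b)$. Then $f\in L^q(a,b)$ for $1<q<1+1/(K'-1)$.
\end{lemma}

\begin{proof}
For $\ell>f(a)$ let $O$ be the set of $s\in(a,b)$ such that $\fint_s^tf>K'\ell$ for some $t\in(s,b]$. By Riesz's rising sun lemma, the mean of $f$ over each component of $O$ is at least $K'\ell$, with equality unless the component starts at $a$. That case is excluded by the hypothesis at $s=a$. Hence $\int_O(f-K'\ell)=0$. Up to null sets, $\{f>K'\ell\}\subset O\subset\{f>\ell\}$, so that $\int_{\{f>\ell\}}(f-K'\ell)\le0$. For $\Phi(\ell)=\int_a^b(f-\ell)_+$ this means
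$$
\Phi(\ell)\le(K'-1)\,\ell\,|\{f>\ell\}|=-(K'-1)\,\ell\,\Phi'(\ell)\qquad\text{for a.e. }\ell>f(a).
$$
Thus $\Phi(\ell)=O(\ell^{-1/(K'-1)})$ as $\ell\to\infty$. The claim follows from $\int_a^bf^q=q(q-1)\int_0^\infty\ell^{q-2}\Phi(\ell)\d\ell$.
\end{proof}

\end{document}
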